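\documentclass[a4paper,11pt]{amsart}

\usepackage[centertags]{amsmath}
\usepackage{amsfonts, amssymb, enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}

\def\N{{\mathbf N}}
\def\P{{\mathbf P}}
\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\L{{\mathcal L}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\kk}{{\bar{k}}}
\newcommand{\XX}{\overline{X}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Differential Realisations of Duals of AG Codes]{Differential Realisations of Duals of Algebraic-Geometric Codes in Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
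Couvreur proved that the dual of a functional code on a surface is a sum of differential codes, and asked how many are needed.
We show that, in any dimension $r$, a single one suffices once finitely many points have been blown up.
On the variety itself, the number needed for length $n$ has worst-case order exactly $n^{1-1/r}$ when the divisor ranges over a finitely generated monoid which contains an ample divisor and has a finitely generated section ring.
This covers all divisors on a Mori dream space, and we find the asymptotic constant when the Picard group is generated by a base point free divisor.
For finitely generated monoids of effective divisors on a surface, the condition on the ring is also necessary: without it the order jumps from $\sqrt n$ to $n$.
This happens on a rational surface in every positive characteristic.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a smooth projective variety of dimension $r$ over a finite field, $\Delta$ a set of $n$ rational points and $G$ a divisor avoiding them. The values on $\Delta$ of the sections of $\L(G)$ form the \textit{functional code} $C_L(X,\Delta,G)$. This article is about describing its dual by residues.

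On a curve, the dual is Goppa's differential code. On a surface, Couvreur attached in \cite{oim} a differential code to each \textit{$\Delta$--convenient} pair of divisors. Such a code lies in the dual but may be smaller. Theorem 5.1 of \cite{cou} states that each word of the dual belongs to the differential code of some \textit{sub--$\Delta$--convenient} pair, so that the dual is a sum of differential codes. As the pair depends on the word, this bounds the least number $\nu$ of summands only by the dimension of the dual, and Question 3 of \cite{cou} asks for $\nu$. The values recorded there are $1$ for Reed--Muller codes on $\P^2$ and $2$ for certain codes on $\P^1\times\P^1$. Explicit duals on Hirzebruch surfaces are computed in \cite{barraud}. Grant, Massman and Srimathy \cite{gms} defined differential codes in any dimension, and asked whether $r$ summands always suffice.

We first strengthen Couvreur's theorem to an exact duality (Theorem \ref{exact}). In any dimension, after blowing up finitely many points outside $\Delta$, the whole dual is one differential code, attached to $r$ effective divisors which meet transversally and exactly in $\Delta$.

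We then count the summands needed on $X$ itself. The variety is fixed, while $\Delta$, its field of definition and $G$ vary. If $G$ is a multiple of an ample base point free divisor $H$, Theorem \ref{sharp} gives
$$
\nu\leq (1+o(1))\, r\,(H^r/r!)^{1/r}\, n^{1-1/r},
$$
and the constant is optimal when $H$ generates the geometric Picard group. The exponent is optimal on \emph{every} variety (Theorem \ref{order}). In particular, the question of \cite{gms} has a negative answer on every variety of dimension at least $2$, over a large enough field.

The harder problem is to obtain a bound which is uniform in $G$. Theorem \ref{order} gives $\nu=O(n^{1-1/r})$ for all $G$, ample or not, in a finitely generated monoid which contains an ample divisor and whose section ring is finitely generated. This applies to all functional codes on a toric variety, a flag variety or a del Pezzo surface. On a surface, for monoids generated by finitely many effective divisors, Theorem \ref{dicho} gives the complete picture: the worst-case order of $\nu$ is $\sqrt n$ if the section ring is finitely generated, and $n$ if it is not. Thanks to an example of Totaro \cite{totaro}, it follows that no bound $o(n)$ holds for all functional codes, even on a fixed rational surface.

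\subsection*{Contents}
Sections \ref{secnot} and \ref{secpre} fix the notations and list the known results we use. The problems are stated in Section \ref{secstat} and the tools are proved in Section \ref{sectools}. Section \ref{secreal} contains the exact duality and an algebraic description of all differential codes. The number of summands is studied in Section \ref{secnum}, and Section \ref{secex} gives examples.

\section{Notations}\label{secnot}

\subsection{About varieties and divisors}
Throughout, $X$ is a smooth projective geometrically connected variety of dimension $r\geq 2$ over $\F_q$, and $K_X$ is a canonical divisor. We denote by $k$ a finite extension of $\F_q$ and by $\Delta$ a set of $n$ points of $X(k)$. For a divisor $D$, we set $L(D):=H^0(\L(D))$ and $h^0(D):=\dim L(D)$. As in \cite{cou}, $\Omega^r(D)$ is the sheaf of $r$--forms $\omega$ with $(\omega)\geq D$. Linear and numerical equivalence are written $\sim$ and $\equiv$.

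\subsection{About codes}
For $D$ avoiding $\Delta$, we set
$$
C(D):=C_L(X,\Delta,D)\subseteq k^n \qquad\textrm{and}\qquad V(D):=C(D)^{\bot},
$$
and write $C(\Delta,D)$, $V(\Delta,D)$ when $\Delta$ varies. Vectors are multiplied coordinatewise, and the product of two subspaces is the span of the products of their elements. Thus
$$
C(D)C(A)\subseteq C(D+A)\qquad\textrm{and}\qquad V(D+A)C(A)\subseteq V(D).
$$
Any divisor is linearly equivalent to one avoiding $\Delta$, and two such choices give codes differing by an invertible vector. We make these moves without mention. We say that $D$ \emph{separates} $\Delta$ if $V(D)=0$.

\subsection{Base field extensions}
The same notations are used on $\XX:=X\times_{\F_q}\kk$. If $|A|$ has no base point in $\Delta$, then over $\kk$ one can choose $A$ effective and avoiding $\Delta$, so that $1\in C(A)$ and $V(D+A)\subseteq V(D)$. A \emph{general} $\Delta$ is one taken in a suitable dense open subset of $\XX^n$. It is rational over some finite field. A general point imposes one condition on any nonempty linear system, so $D$ separates a general $\Delta$ whenever $h^0(D)\geq n$.

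\section{Prerequisites}\label{secpre}

\subsection{Residues and differential codes}
Let $D_1,\ldots,D_r$ be effective divisors with finite intersection $Z$. At a geometric point $P$, Grothendieck's residue $\res_P$ is a linear form on $\Omega^r(-\sum D_i)_P$, which is zero if $P\notin Z$. We need two of its properties (see \cite{gms} \S 2 and \cite{lipman} Proposition 12.2).
\begin{enumerate}
\item[(R1)] If local equations $x_i$ of the $D_i$ are local coordinates at $P$ and $h$ is regular at $P$, then $\res_P\big(h\,dx_1\wedge\cdots\wedge dx_r/(x_1\cdots x_r)\big)=h(P)$.
\item[(R2)] The residues of a global section of $\Omega^r(-\sum D_i)$ add up to zero.
\end{enumerate}

\begin{defn}\label{defdiff}
Let $D_1,\ldots,D_r$ be as above and $E$ be an effective divisor, all defined over $k$. Set $D:=\sum D_i-E$. The system $\mathcal D=(D_1,\ldots,D_r;E)$ is \emph{sub--$\Delta$--convenient} if $\res_P$ vanishes on $\mathfrak m_P\Omega^r(-D)_P$ for $P\in\Delta$, and on $\Omega^r(-D)_P$ for every other geometric point $P$. It is \emph{$\Delta$--convenient} if moreover $\res_P$ is nonzero on $\Omega^r(-D)_P$ for all $P\in\Delta$. In either case, its \emph{differential code} is
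$$
C_\Omega(X,\Delta,\mathcal D,G):=\{(\res_P\omega)_{P\in\Delta}:\ \omega\in H^0(\Omega^r(G-D))\}.
$$
\end{defn}

This follows \cite{gms}, where the role of $E$ is played by the zeroes of a \textit{rectifying function}. For $r=2$, Proposition \ref{blocks} shows that the nonzero codes obtained are exactly those given by the sub--$\Delta$--convenient pairs of \cite{cou} Definition 2.5.

\subsection{Linear systems}\label{facts}
We use the following results. All but the first are stated over $\kk$.
\begin{enumerate}
\item[(F1)] (Poonen, \cite{poonen} Theorem 1.2.) Let $Y$ be a smooth closed subvariety of positive dimension of a projective space over $k$. Through finitely many given points of $Y(k)$ pass hypersurfaces over $k$, of any large degree, whose intersection with $Y$ is smooth of codimension $1$.
\item[(F2)] (Fujita, \cite{fujita}.) If $H$ is ample and $b$ is large, then $bH+M$ has no higher cohomology for any nef divisor $M$.
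\item[(F3)] (Musta\c{t}\u{a}, \cite{mustata} Theorem A.) Fix $B_0:=K_X+(r+1)H_0$ with $H_0$ very ample. If $h^0(A)>0$, $\lambda\in\Q_{\geq0}$ and $E-\lambda A$ is nef, then every base point of $|B_0+E|$ is a base point of $|A|$. Indeed, the cited theorem says that $\L(B_0+E)$ twisted by the test ideal $\tau(\lambda\cdot\|A\|)$ is globally generated, and this ideal is trivial off the base locus of $|A|$. In particular, $B_0+E$ is base point free for nef $E$.
\item[(F4)] (Zariski, \cite{zariski}; see also \cite{hukeel} Lemma 2.8.) If $A_1,\ldots,A_s$ are semiample, the ring $\bigoplus_{a\in\N^s}L(\sum a_iA_i)$ is finitely generated.
\item[(F5)] (Zariski, \cite{zariski}.) An effective divisor $D$ on a surface is uniquely a sum $D^++D^-$ of effective $\Q$--divisors such that $D^+$ is nef and orthogonal to the components of $D^-$, and these components have a negative definite intersection matrix. If $D^+$ is integral, then $L(D)=L(D^+)$.
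\item[(F6)] (Artin, Keel; \cite{keel} Corollary 0.3.) On a surface over $\overline{\F}_q$, a nef divisor of positive self-intersection is semiample, and a numerically trivial divisor is torsion.
\end{enumerate}
Recall also that, for $H$ ample, the classes of effective $\Q$--divisors $A$ with $A.H^{r-1}$ bounded form a bounded subset of the real N\'eron--Severi space.

\section{Statement of the problems}\label{secstat}

On $X$ itself, one differential code is in general not enough to fill $V(G)$. However, the functional code does not change when points outside $\Delta$ are blown up.

\begin{question}\label{q1}
Is $V(G)$ a differential code on a suitable blow-up of $X_k$?
\end{question}

\begin{nota}
Let $\nu(\Delta,G)$ be the least number of differential codes $C_\Omega(X,\Delta,\mathcal D,G)$ whose sum is $V(G)$. Let $\nu_X(n)$ be its maximum over all finite extensions $k$, all sets $\Delta\subseteq X(k)$ of $n$ points and all divisors $G$ on $X_k$.

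For a monoid $\Sigma$ of divisors on $X$, let $\nu_\Sigma(n)$ be the same maximum, restricted to those $G$ which are linearly equivalent to an element of $\Sigma$. The systems $\mathcal D$ remain arbitrary. The \emph{section ring} of $\Sigma$ is $R(\Sigma):=\bigoplus_{D\in\Sigma}L(D)$.
\end{nota}

\begin{question}\label{q2}
How do $\nu_\Sigma(n)$ and $\nu_X(n)$ grow with $n$?
\end{question}

This is the worst-case form of Question 3 of \cite{cou}. Theorem \ref{exact} answers Question \ref{q1}, and Theorems \ref{order}, \ref{sharp} and \ref{dicho} address Question \ref{q2}. The constants implied by $O$ and $\Theta$ never depend on $k$, $\Delta$ or $n$.

\section{The main tools}\label{sectools}

\subsection{Blocks}
The following subspaces of $V(G)$ will turn out to be the differential codes.

\begin{defn}
A \emph{block for $G$, of degree $A$}, is a subspace $\rho\, C(A)$ with $\rho\in V(G+A)$. We denote by $\bar\nu(\Delta,G)$ the least number of blocks over $\kk$, of arbitrary degrees, whose sum is $V(G)\otimes\kk$.
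\end{defn}

The set of blocks of degree $A$ depends only on the class of $A$. Two further properties are immediate.
\begin{enumerate}
\item[(B1)] If $A$ is effective and avoids $\Delta$, a block for $G+A$ of degree $A'$ is contained in a block for $G$ of degree $A+A'$.
\item[(B2)] A block on a subset of $\Delta$, extended by zeroes, is a block on $\Delta$.
\end{enumerate}

\begin{lem}\label{descent}
Assume that $X$ embeds in $\P^{e-1}$. If $V(G)\otimes\kk$ is a sum of $N$ blocks whose degrees $A_1,\ldots,A_N$ are defined over $k$, then $V(G)$ is a sum of $eN$ blocks over $k$.
\end{lem}

\begin{proof}
Consider the map $\bigoplus C(A_i)\to V(G)$ given by $(c_i)\mapsto\sum\rho_ic_i$. One of its minors of order $\dim V(G)$ is a nonzero polynomial of degree at most $n$ in $(\rho_i)\in\bigoplus V(G+A_i)$. Since $n\leq\sharp\P^{e-1}(k)<(\sharp k)^e$, it is nonzero at some $(\rho_i)$ defined over the extension $k'$ of degree $e$ of $k$. The components of these $\rho_i$ in a $k$--basis of $k'$ give the required blocks.
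\end{proof}

In the rest of this section, we work over $\kk$.

\subsection{A counting problem}
The \emph{socle} $\soc M$ of a module $M$ over $\kk[z_1,\ldots,z_u]$, with $u\geq1$, is the set of elements killed by all the $z_i$. For cyclic modules, sharp bounds on the socle in terms of the length are classical (see \cite{valla}). We need the following form.

\begin{lem}\label{socle}
Let $M$ be a graded $\kk[z_1,\ldots,z_u]$--module of finite length $\ell$.
\begin{enumerate}[(i)]
\item If $M$ is generated in degree $-T<0$, then the part of positive degree of $\soc M$ has dimension at most $u\ell/T$.
\item If $M$ has $g$ homogeneous generators, then $\dim\soc M\leq u\,(g/u!)^{1/u}\,\ell^{1-1/u}$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $M$ as a quotient of the free module on the given generators, and replace the relations by their initial submodule. This is a flat degeneration (\cite{eis} \S 15.8), so it preserves $\ell$ and can only enlarge the socle in each degree. We may thus assume that $M$ is a direct sum of $g$ shifted quotients by monomial ideals. A basis of the socle is then given by the standard monomials $z^a$ of the summands which are maximal for divisibility. The sums below run over this basis.

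For fixed $i$, the chains $z^a,z^a/z_i,\ldots,z^a/z_i^{a_i}$ are pairwise disjoint, so $\sum(a_i+1)\leq\ell$. Summing over $i$ gives
\begin{equation}\label{ineq1}
\sum(|a|+u)\leq u\ell.
\end{equation}
This proves (i), where positive degree means $|a|>T$.

For (ii), we imitate Lubell's proof of Sperner's theorem. Consider the random path in $\N^u$ which starts at $0$ and, from $a$, increases the $i$th coordinate by $1$ with probability $(a_i+1)/(|a|+u)$. By induction on $|a|$, it visits $a$ with probability $\binom{|a|+u-1}{u-1}^{-1}$. It visits at most one maximal monomial of each summand, hence
\begin{equation}\label{ineq2}
\sum\binom{|a|+u-1}{u-1}^{-1}\leq g.
\end{equation}
In particular $\sum(|a|+u)^{1-u}\leq g/(u-1)!$. Together with (\ref{ineq1}), H\"older's inequality gives
$\sum 1\leq(u\ell)^{1-1/u}\big(g/(u-1)!\big)^{1/u}$, which is (ii).
\end{proof}

\begin{lem}\label{gens}
Let $A$ be effective and avoid $\Delta$, let $t_1,\ldots,t_u\in C(A)$ and $J\geq1$. Let $z_i$ act with degree $1$, as multiplication by $t_i$, on
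$$
M:=\bigoplus_{j=1}^J C(G+jA)/C(G+(j-1)A).
$$
Then $V(G)$ is the sum of $V(G+JA)$ and of $\dim\soc M$ blocks whose degrees are multiples of $A$.
\end{lem}

\begin{proof}
Set $V_j:=V(G+jA)$. The dual module $\bigoplus_{j=0}^{J-1}V_j/V_{j+1}$ has $\dim\soc M$ homogeneous generators. Lift each of them to some $\rho\in V_j$. The block $\rho\,C(jA)$ contains the products of $\rho$ by the monomials of degree at most $j$ in the $t_i$. Hence the sum of these blocks contains representatives of a basis of each $V_j/V_{j+1}$.
\end{proof}

\subsection{The key tool}
The next statement makes no assumption on $G$.

\begin{prop}\label{key}
Let $H$ be an effective very ample divisor avoiding $\Delta$. Let $T\geq1$ be an integer and $s:=\lceil n/T\rceil+1$.
\begin{enumerate}[(i)]
\item $V(G+2TH)$ is contained in a sum of $s$ blocks for $G$ of degree $2TH$.
\item $V(G)$ is a sum of at most $s+h^0(G+2TH)-h^0(G+(2T-1)H)$ blocks whose degrees are multiples of $H$.
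\end{enumerate}
\end{prop}

\begin{proof}
Set $U:=V(G+2TH)$ and choose $t\in C(H)$ with distinct coordinates. Let $\mathcal P_j$ be the space of polynomials in $z$ of degree $<j$.

\medbreak
\noindent\textbf{Step 1. A map of maximal rank.}
For $\rho\in U^s$, define $\Phi_\rho:\mathcal P_T^s\to\kk^n$ by $(g_i)\mapsto\sum g_i(t)\rho_i$, and choose $\rho$ such that $\Phi_\rho$ has maximal rank. As in \cite{flanders}, for any $v\in U^s$ we have $\Phi_v(\ker\Phi_\rho)\subseteq\mathrm{Im}\,\Phi_\rho$, since otherwise $\Phi_{\rho+\lambda v}$ would have larger rank for general $\lambda$. Let $\mathcal G$ be the set of all entries of elements of $\ker\Phi_\rho$. Taking $v$ with a single nonzero entry, we get
\begin{equation}\label{flanders}
g(t)\,U\subseteq\mathrm{Im}\,\Phi_\rho\quad\textrm{for all }g\in\mathcal G.
\end{equation}

\noindent\textbf{Step 2. The elements of $\mathcal G$ have no common root.}
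Suppose that $a$ is one, and set $N_j:=\mathcal P_j^s\cap\ker\Phi_\rho$. Then $N_1=0$. For $2\leq j\leq T$, division by $z-a$ embeds $N_j$ in the space of elements of $\mathcal P_{j-1}^s$ whose image under $\Phi_\rho$ is killed by $t-a$. The kernel of $t-a$ on $\kk^n$ has dimension at most $1$, so $\dim N_j\leq\dim N_{j-1}+1$. Thus $\dim N_T\leq T-1$, whereas $\dim N_T\geq sT-n\geq T$.

\medbreak
\noindent\textbf{Step 3. Proof of (i).}
Write $1=\sum h_lg_l$ with $g_l\in\mathcal G$ and $g_1$ of the largest degree. After reducing $h_2,h_3,\ldots$ modulo $g_1$ and adjusting $h_1$, all the $h_l$ have degree $<T$. By (\ref{flanders}),
$$
U\subseteq\sum_l h_l(t)\,\mathrm{Im}\,\Phi_\rho\subseteq\sum_{i=1}^s\rho_i\,C(2TH).
$$

\noindent\textbf{Step 4. Proof of (ii).}
Choose $y\in L(H)$ with polar divisor $H$ and set $L_j:=L(G+jH)$. Multiplication by $y$ is injective from $L_j/L_{j-1}$ to $L_{j+1}/L_j$. Hence the $\kk[z]$--module $\bigoplus_{j=1}^{2T}L_j/L_{j-1}$ is generated by $\dim L_{2T}/L_{2T-1}$ elements. So is its quotient, the module of Lemma \ref{gens} for $A=H$, $J=2T$ and $t_1=y_{|\Delta}$. Conclude by that lemma, Lemma \ref{socle}(ii) with $u=1$, and (i).
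\end{proof}

\subsection{Three problems of interpolation}
For lower bounds, we must choose $\Delta$ so as to control blocks of infinitely many degrees. As $\kk$ is countable, this has to be done with finitely many open conditions. Fix ample divisors $N_1,\ldots,N_\varrho$ whose classes form a basis of the real N\'eron--Severi space of $\XX$. For a $\Q$--divisor $\alpha\equiv\sum\alpha_iN_i$, set $[\alpha]:=\sum\lfloor\alpha_i\rfloor N_i$. Then $\alpha-[\alpha]\equiv\sum\theta_iN_i$ with $0\leq\theta_i<1$.

\begin{lem}\label{round}
Let $h^0(A)>0$ and let $0<\lambda\leq1$ be rational. If $G-B_0+[\lambda A]$ separates $\Delta$, then every block for $G$ of degree $A$ is zero.
\end{lem}

\begin{proof}
Set $E:=A-[\lambda A]$, so that $E-(1-\lambda)A$ is nef. By assumption, $C(G+A)\supseteq\kk^n\,C(B_0+E)$. Hence any $\rho\in V(G+A)$ is supported on base points of $|B_0+E|$. By (F3) these are base points of $|A|$, so $\rho\,C(A)=0$.
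\end{proof}

The second lemma lets us reach every large length.

\begin{lem}\label{pad}
Let $H$ be ample. For each large $m$, let $\Delta_m$ be a set of $h^0(mH)+O(m^{r-1})$ points. Then, for every large $n$, there are a set $\Delta$ of $n$ points and a positive multiple $G$ of $H$ such that $\bar\nu(\Delta,G)\geq\bar\nu(\Delta_m,mH)$ for some $m=(r!\,n/H^r)^{1/r}+O(1)$.
\end{lem}

\begin{proof}
Let $eH$ be very ample. Take the largest $m$ such that
$$
\sharp\Delta_m+h^0((m+e)H)-h^0(mH)\leq n,
$$
which has the stated size by Riemann--Roch, and set $G:=(m+e)H$. Choose an integral $Y\in|eH|$ avoiding $\Delta_m$ and a general set $\Delta'$ of $n-\sharp\Delta_m$ points of $Y$. Any section of $\L(G)$ vanishing on $\Delta'$ vanishes on $Y$. Set $\Delta:=\Delta_m\cup\Delta'$, move $H$ off $\Delta$, and let $y$ be a function with divisor $Y-eH$.

The map $\psi:\rho\mapsto(y\rho)_{|\Delta_m}$ sends $V(\Delta,G+A)$ into $V(\Delta_m,mH+A)$ for every $A$, hence blocks onto blocks. It remains to see that it is surjective for $A=0$. Let $v\in V(\Delta_m,mH)$. The linear form $f\mapsto\sum_{P\in\Delta_m}v_Pf(P)/y(P)$ on $L(G)$ vanishes on $yL(mH)$, the kernel of evaluation on $\Delta'$. So it is a combination of evaluations at points of $\Delta'$, and this relation is a preimage of $v$.
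\end{proof}

The third one is trivial unless the Picard variety has positive dimension.

\begin{lem}\label{family}
Let $r=2$ and let $g$ be the dimension of the Picard variety of $\XX$. Assume that each divisor $D$ in a given numerical class has no higher cohomology, satisfies $h^0(D)\geq n+g$, and separates $1$--jets simultaneously at any $2g$ points. Then a general $\Delta$ is separated by all these divisors.
\end{lem}

\begin{proof}
The spaces $L(D)$ form a vector bundle over a scheme of finite type and dimension $g$. So it suffices to show, for a fixed $D$, that the $n$--tuples of distinct points not separated by $D$ have codimension $>g$. Such a tuple contains a minimal non-separated one, of some size $w$ with $2g<w\leq n$. Let $W\subseteq\XX^w$ be a reduced irreducible component of the locus of minimal non-separated $w$--tuples, and suppose that $\dim W\geq2w-g$.

As $i$ goes from $1$ to $w$, the dimension of the projection of $W$ to the first $i$ factors grows by at most $2$ at each step, hence by exactly $2$ for at least $w-g$ values of $i$. So a general $Z=(P_1,\ldots,P_w)\in W$ contains $w-g$ points forming a general tuple. Set $h:=h^0(D)$. Double vanishing at $g$ of these points and simple vanishing at the other $w-2g$ are $w+g\leq h$ independent conditions. Thus
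$$
h^0(\mathcal I_Z^2(D))\leq h-w-g,\qquad\textrm{while}\qquad h^0(\mathcal I_Z(D))=h-w+1.
$$
On $W$ the evaluation map has constant rank $w-1$. So the relation $\sum\rho_if(P_i)=0$ satisfied by all $f\in L(D)$ can locally be chosen to vary regularly with $Z$, and all the $\rho_i$ are nonzero. Differentiating it along a tangent vector $(v_i)$ to $W$ at $Z$ gives $\sum\rho_i\,d_{P_i}f(v_i)=0$ for all $f$ vanishing on $Z$. By the two estimates above, these are at least $g+1$ independent conditions on $(v_i)$. Hence $\dim W<2w-g$, a contradiction.
\end{proof}

\section{Differential realisation of the whole dual}\label{secreal}

\begin{thm}\label{exact}
Let $G$ be any divisor on $X_k$ avoiding $\Delta$. There are a blow-up $\pi:\widetilde X\to X_k$ at finitely many closed points outside $\Delta$, and effective divisors $\widetilde D_1,\ldots,\widetilde D_r$ on $\widetilde X$ meeting transversally and exactly in $\Delta$, such that the $\Delta$--convenient system $\widetilde{\mathcal D}=(\widetilde D_1,\ldots,\widetilde D_r;0)$ satisfies
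$$
C_L(X,\Delta,G)^\bot=C_\Omega(\widetilde X,\Delta,\widetilde{\mathcal D},\pi^\star G).
$$
\end{thm}

The same construction describes all differential codes on $X$ itself.

\begin{prop}\label{blocks}
The nonzero codes $C_\Omega(X,\Delta,\mathcal D,G)$ are exactly the nonzero blocks for $G$ over $k$. For $r=2$, the same holds for the codes attached to sub--$\Delta$--convenient pairs in \cite{cou}. In particular,
$$
\bar\nu(\Delta,G)\leq\nu(\Delta,G)\leq\dim V(G).
$$
\end{prop}

Blocks of degree $0$ give back the realisation of single words in \cite{cou} Theorem 5.1. Both proofs use a converse of the residue theorem, which is a form of the Cayley--Bacharach theorem (compare \cite{gh} and \cite{dgo}).

\begin{lem}\label{link}
For any $G$, there are effective divisors $D_1,\ldots,D_r$ over $k$, with $D_1$ smooth and geometrically irreducible, which meet transversally in a finite scheme $Z\supseteq\Delta$ and have the following property. The residues on $\Delta$ of the global sections of $\mathcal M:=\Omega^r(G-\sum D_i)$ vanishing on $Z\smallsetminus\Delta$ form exactly $V(G)$.
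\end{lem}

\begin{proof}
Apply (F1) $r$ times to get hypersurface sections $D_i$ through $\Delta$ such that each $D_1\cap\cdots\cap D_i$ is smooth of codimension $i$. Being ample, $D_1$ is geometrically connected. Set $D_I:=\sum_{i\in I}D_i$. We take the degrees so large that $K_X-G+D_I$ has no higher cohomology for $I\neq\emptyset$. By Serre duality, $H^j(\L(G-D_I))=0$ for $j<r$ and $I\neq\emptyset$. The claimed equality can be checked over $\kk$.

The Koszul resolution of $\mathcal I_Z$ has terms $\bigoplus_{\sharp I=i}\L(-D_I)$ for $1\leq i\leq r$. Twisting it by $\L(G)$ gives $H^0(\mathcal I_Z(G))=0$. Twisting it by $\mathcal M$ gives $H^1(\mathcal I_Z\otimes\mathcal M)\simeq H^r(\L(K_X-G))$, of dimension $h^0(G)$. Moreover $H^1(\mathcal M)=0$. Hence the image of $L(G)$ in $H^0(\L(G)_{|Z})$ has dimension $h^0(G)$, and the image of $H^0(\mathcal M)$ in $H^0(\mathcal M_{|Z})$ has codimension $h^0(G)$.

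By (R1), $(f,\omega)\mapsto\sum_{P\in Z}\res_P(f\omega)$ is a perfect pairing between the two ambient spaces. The images are orthogonal by (R2), so each is the full orthogonal of the other. Taking the elements supported on $\Delta$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
With the notations of Lemma \ref{link}, blow up $Z\smallsetminus\Delta$. Let $F$ be the exceptional divisor and $\widetilde D_i=\pi^\star D_i-F$ the strict transforms. On each geometric component $\P^{r-1}$ of $F$, they cut the $r$ coordinate hyperplanes, which have no common point. So they meet exactly in $\Delta$, and $\widetilde{\mathcal D}$ is $\Delta$--convenient by (R1). For a nonzero rational $r$--form $\omega$, we have $(\pi^\star\omega)=\pi^\star(\omega)+(r-1)F$, hence
$$
(\pi^\star\omega)-\pi^\star G+\sum\widetilde D_i=\pi^\star\Big((\omega)-G+\sum D_i\Big)-F.
$$
This divisor is effective if and only if $\omega$ is a section of $\mathcal M$ vanishing on $Z\smallsetminus\Delta$. Residues on $\Delta$ are unchanged, and Lemma \ref{link} concludes.
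\end{proof}

\begin{proof}[Proof of Proposition \ref{blocks}]
The first half adapts the proof in \cite{oim} that differential codes are functional. Let $\mathcal D$ and $D$ be as in Definition \ref{defdiff}. Choose a rational form $\eta$ generating $\Omega^r(-D)$ at each point of $\Delta$. Set $G':=(\eta)+D$ and $\rho:=(\res_P\eta)_{P\in\Delta}$. For $f$ regular on $\Delta$, convenience gives $\res_P(f\eta)=f(P)\rho_P$ on $\Delta$. Applying (R2) to $f\eta$ for $f\in L(G')$, we get $\rho\in V(G')$. Since $H^0(\Omega^r(G-D))=L(G'-G)\,\eta$, the code is the block $\rho\,C(G'-G)$. For a pair $(D_a,D_b)$, argue in the same way with $D=D_a+D_b$. Here $\rho\in V(G')$ by \cite{oim} Theorem 9.1 and \cite{cou} Remark 3.1.

Conversely, let $0\neq\rho\in V(G+A)$. Lemma \ref{link}, applied to $G+A$, gives a form $\omega$ with residues $\rho$ on $\Delta$ and divisor $G+A-\sum D_i+E$, where $E\geq0$ contains $Z\smallsetminus\Delta$. By (R1), the system $(D_1,\ldots,D_r;E)$ is sub--$\Delta$--convenient. Its space of forms is $L(A)\,\omega$, so its code is $\rho\,C(A)$.

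If $r=2$, take $(D_a,D_b):=(D_1,D_2-E)$. As $\rho\neq0$, the divisor $E$ misses a point of $\Delta$ and so does not contain the irreducible curve $D_1$. Thus $D_a$ and $D_b$ have no common component. On $\Omega^2(-D_1-D_2)$, the residue along $D_1$ used in \cite{cou} equals $\res_P$ up to a global sign. So the pair is sub--$\Delta$--convenient and gives the same code.
\end{proof}

\section{The number of differential codes}\label{secnum}

\subsection{The order of growth}

\begin{thm}\label{order}
Let $\Sigma$ be a finitely generated monoid of divisors on $X$ containing an ample divisor.
\begin{enumerate}[(i)]
\item There is $c>0$ such that $\nu_\Sigma(n)\geq c\,n^{1-1/r}$ for all large $n$.
\item If $R(\Sigma)$ is finitely generated, then $\nu_\Sigma(n)=\Theta(n^{1-1/r})$.
\end{enumerate}
\end{thm}

By (F4), part (ii) applies on any variety when the generators of $\Sigma$ are semiample. We say that $\XX$ is a \emph{Mori dream space} if its Picard group and its Cox ring are finitely generated. In that case $R(\Sigma)$ is finitely generated for every finitely generated group $\Sigma$ of divisors (see \cite{adhl} Chapter 1).

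\begin{cor}\label{mds}
If $\XX$ is a Mori dream space, then $\nu_X(n)=\Theta(n^{1-1/r})$.
\end{cor}

\begin{proof}[Proof of Corollary \ref{mds}]
Let $k_1$ be a finite field over which all of $\Pic\XX$ is defined. Since $\Pic X_k$ is the group of Galois invariants of $\Pic\XX$, we have $\Pic X_k=\Pic X_{k\cap k_1}$. For each of the finitely many fields $k_0$ between $\F_q$ and $k_1$, apply Theorem \ref{order} to $X_{k_0}$ and a finitely generated group of divisors mapping onto $\Pic X_{k_0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{order}(i)]
Let $H\in\Sigma$ be very ample and set $\deg A:=A.H^{r-1}$. Fix a positive integer $\gamma>\deg B_0+\sum\deg N_i$. Consider the divisors $[\lambda A]-B_0$, where $A$ is effective on $\XX$, $\deg A\geq\gamma$ and $\lambda=\gamma/\deg A$. They have positive degree, and they form a finite set $\mathcal F$ because the classes $\lambda A$ are bounded. Set $n_m:=\min_{F\in\mathcal F}h^0(mH+F)$. By Serre vanishing and Riemann--Roch,
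$$
n_m-h^0(mH)=\Theta(m^{r-1}).
$$
A general set $\Delta_m$ of $n_m$ points is separated by all the $mH+F$. By Lemma \ref{round}, a nonzero block for $mH$ has a degree $A$ with $h^0(A)>0$ and $\deg A<\gamma$. Such divisors lie in finitely many numerical classes. By (F3), there is a fixed $m_0$ such that all the $m_0H-A$ are base point free, whence $h^0(A)\leq h^0(m_0H)$. Therefore
$$
\bar\nu(\Delta_m,mH)\geq\frac{n_m-h^0(mH)}{h^0(m_0H)},
$$
and Lemma \ref{pad} concludes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{order}(ii)]
Let $H\in\Sigma$ be very ample, $G\in\Sigma$ and $T:=\lceil n^{1/r}\rceil$. We work over $\kk$ and write $V(G)$ as a sum of $O(T^{r-1}+n/T)$ blocks, with a constant independent of $G$. Their degrees will be linearly equivalent to elements of $\Sigma$, so Lemma \ref{descent} and Proposition \ref{blocks} will give the upper bound.

\medbreak
\noindent\textbf{Step 1. Cutting the cone.}
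We use a subdivision in the spirit of \cite{elmnp} \S 4. Let $f_1,\ldots,f_p$ be nonzero homogeneous generators of $R(\Sigma)$, of degrees $E_1,\ldots,E_p$. For $\sigma\subseteq\{1,\ldots,p\}$, let $\mathcal C_\sigma$ be the cone spanned by $(E_l)_{l\in\sigma}$ in the real span of $\Sigma$. Choose a finite set $\Psi$ of rational linear forms such that each $\mathcal C_\sigma$ is defined by inequalities $\phi\geq0$ with $\phi\in\Psi$. Cut $\mathcal C_{\{1,\ldots,p\}}$ into finitely many rational polyhedral cones $\tau$ on which no $\phi\in\Psi$ changes sign.

If $L(G+H)=0$, then $V(G)=V(G+H)=\kk^n$, and by (B1) we may replace $G$ by $G+H$. So we may assume that $L(G+H)\neq0$. Then $G+H$ lies in one of the cones $\tau$, which we fix. Let $A_1,\ldots,A_s$ span $\tau$. We scale them so that, whenever $A_i\in\mathcal C_\sigma$, some monomial in $(f_l)_{l\in\sigma}$ has degree $A_i$. Let $\mu$ bound the exponents of these finitely many monomials. In particular, $A_i\in\Sigma$ and $h^0(A_i)>0$. We can write
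$$
G=B+\sum a_iA_i,\qquad a\in\N^s,
$$
with $B$ in a fixed finite set. For each $B$, the set of $a$ with $B+\sum a_iA_i\in\Sigma$ has finitely many minimal elements (Dickson's lemma). Hence we may take $B$ in a fixed finite subset of $\Sigma$.

\medbreak
\noindent\textbf{Step 2. Surjectivity of multiplication.}
We claim that there is an integer $c\geq1$ such that, for any $D=B+jH+\sum b_lA_l$ with $j\in\N$ and $b\in\N^s$,
\begin{equation}\label{mult}
b_i\geq c(j+1)\ \Longrightarrow\ L(D+A_i)=L(D)L(A_i).
\end{equation}
Let $\prod f_l^{u_l}$ be a monomial of degree $D+A_i$ and set $\sigma:=\{l:u_l\geq\mu\}$. If $A_i\in\mathcal C_\sigma$, the monomial is divisible by one of degree $A_i$, as required. Otherwise, some $\phi\in\Psi$ is nonnegative on $\mathcal C_\sigma$ and negative at $A_i$. It is then nonpositive on $\tau$, and
$$
-\mu\sum_l|\phi(E_l)|\leq\sum_l u_l\phi(E_l)=\phi(D+A_i)\leq\phi(B)+j\phi(H)+b_i\phi(A_i).
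$$
This forces $b_i<c(j+1)$ for a suitable constant $c$, and proves the claim.

\medbreak
\noindent\textbf{Step 3. The divisor $G'$.}
Set $I:=\{i:a_i\geq c(2T+1)+T\}$. Let $G'$ be obtained from $G$ by replacing $a_i$ with $c(2T+1)$ for each $i\in I$. By (\ref{mult}), for $0\leq j\leq2T$ and $e\in\N^I$,
\begin{equation}\label{factor}
L\Big(G'+jH+\sum_{i\in I}e_iA_i\Big)=L(G'+jH)\prod_{i\in I}L(A_i)^{e_i}.
\end{equation}
Moreover, for $Y\in\{H,A_1,\ldots,A_s\}$,
\begin{equation}\label{lip}
h^0(G'+2TH)-h^0(G'+2TH-Y)=O(T^{r-1}).
\end{equation}
Indeed, fix an integral divisor $Y'$ with $h^0(Y'-Y)>0$. The left-hand side is at most $h^0(\L(G'+2TH)_{|Y'})$. All the coefficients of $G'$ are $O(T)$, so $mH-(G'+2TH)$ is base point free for some $m=O(T)$. This gives the bound $h^0(\L(mH)_{|Y'})=O(T^{r-1})$.

\medbreak
\noindent\textbf{Step 4. Base points.}
Choose $H$ effective and avoiding $\Delta$. Let $\Delta_0$ be the set of points of $\Delta$ which are base points of some $|A_i|$ with $i\in I$. By (\ref{factor}), both $C(G)$ and $C(G+2TH)$ vanish on $\Delta_0$. Hence
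$$
V(G)=V(\Delta\smallsetminus\Delta_0,G)\oplus\kk^{\Delta_0}\qquad\textrm{and}\qquad\kk^{\Delta_0}\subseteq V(G+2TH).
$$
By Proposition \ref{key}(i), the second summand lies in a sum of $O(n/T)$ blocks. By (B2), we may discard $\Delta_0$, keeping the same $T$. We then choose the $A_i$, for $i\in I$, effective and avoiding $\Delta$.

If $h^0(A_i)=1$ for all $i\in I$, in particular if $I$ is empty, then (\ref{factor}) gives $h^0(G+jH)=h^0(G'+jH)$ for $0\leq j\leq2T$. Proposition \ref{key}(ii) and (\ref{lip}) finish the proof. So we assume that $h^0(A_{i_0})\geq2$ for some $i_0\in I$.

\medbreak
\noindent\textbf{Step 5. From $V(G)$ to $V(G+nA)$.}
Set $A:=\sum_{i\in I}A_i$ and $W:=\prod_{i\in I}C(A_i)\subseteq C(A)$. The space $W$ is spanned by vectors $1,t_1,\ldots,t_u$ with $u=O(1)$. By (\ref{factor}), the codes $C_j:=C(G+jA)$ satisfy $C_{j+1}=WC_j$ for $j\geq-T$. Hence the module
$$
C_{-T}\oplus\bigoplus_{j>-T}C_j/C_{j-1}
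$$
is generated in degree $-T$. It has length at most $n$, and so vanishes in degrees $\geq n$. By Lemmas \ref{socle}(i) and \ref{gens}, $V(G)$ is the sum of $V':=V(G+nA)$ and of $O(n/T)$ blocks.

\medbreak
\noindent\textbf{Step 6. Splitting along the fibres.}
The space $\Lambda:=W^n\subseteq C(nA)$ is the subalgebra generated by $W$. It consists of the vectors which are constant on each part of some partition $\Delta=\bigsqcup\Delta_\alpha$. By (\ref{factor}),
$$
C(G+nA)=\Lambda\,C(G')\qquad\textrm{and}\qquad C(G+nA+2TH)=\Lambda\,C(G'+2TH).
$$
So $V'$ and its subspace $V'':=V(G+nA+2TH)$ are $\Lambda$--modules, and they split as direct sums over $\alpha$. The $\alpha$--component of $V'/V''$ has dimension at most $\dim C(\Delta_\alpha,G'+2TH)$.

The functions of $L(A_{i_0})$ are constant on $\Delta_\alpha$, so some nonzero $f\in L(A_{i_0})$ vanishes on $\Delta_\alpha$. Then $fL(G'+2TH-A_{i_0})$ vanishes on $\Delta_\alpha$, and (\ref{lip}) gives $\dim C(\Delta_\alpha,G'+2TH)=O(T^{r-1})$. Since $\Lambda$ is a product of copies of $\kk$, the $\Lambda$--module $V'/V''$ is generated by the classes of $O(T^{r-1})$ vectors $\rho\in V'$. Each $\rho\Lambda$ lies in the block $\rho\,C(nA)$ for $G$. Finally, $V''\subseteq V(G+2TH)$ lies in a sum of $O(n/T)$ blocks by Proposition \ref{key}(i).
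\end{proof}

\subsection{The optimal constant}

\begin{thm}\label{sharp}
Let $H$ be an ample base point free divisor on $X$, and set $\kappa:=r\,(H^r/r!)^{1/r}$.
\begin{enumerate}[(i)]
\item Fix a divisor $G_0$ on $X$. For $G\sim G_0+mH$, uniformly in $m\in\Z$,
$$
\nu(\Delta,G)\leq\kappa\,n^{1-1/r}+O\big(n^{1-1/(r-1)}\big).
$$
The error term can be dropped if $H^i(\L(G_0+jH))=0$ for $0<i<r$ and all $j\in\Z$.
\item If $\Pic\XX=\Z H$, then $\nu_X(n)=\kappa\,n^{1-1/r}+O\big(n^{1-1/(r-1)}\big)$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Set $V_j:=V(G+jH)$, which is zero for large $j$. Over $k$, choose for each $j\geq0$ a basis of a complement of $V_{j+1}C(H)$ in $V_j$. By descending induction, the blocks $\rho\,C(jH)$ given by these basis vectors span $V_0$. Thus
\begin{equation}\label{type}
\nu(\Delta,G)\leq\sum_{j\geq0}\dim\big(V_j/V_{j+1}C(H)\big),
\end{equation}
and the right-hand side can be computed over $\kk$.

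Fix $r+1$ sections of $\L(H)$ on $\XX$ without common zero. They define a finite map $\XX\to\P^r$ of degree $H^r$, and make $R:=\bigoplus_{j\in\Z}L(G_0+jH)$ a finitely generated module of rank $H^r$ over $\kk[x_0,\ldots,x_r]$. Fix a graded free submodule $R'$ of the same rank and a nonzero form $\varphi$ killing $R/R'$. Under the vanishing assumption, $R$ is Cohen--Macaulay, hence free, and we take $R'=R$.

Given $\Delta$, make a general linear change of variables, so that $x_0$ has no zero in $\Delta$ and $x_r^{\deg\varphi}$ occurs in $\varphi$. Take for $H$ the divisor of $x_0$, and let $x_i$ act through the values of $x_i/x_0$ on
$$
M:=\bigoplus_{j\in\Z}C(G+jH)/C(G+(j-1)H)\qquad(1\leq i\leq r).
$$
Up to a shift, $M$ is a quotient of $R/x_0R$ of length $n$. The space $V_j/V_{j+1}C(H)$ is dual to a subspace of $(\soc M)_{j+1}$, so $\nu(\Delta,G)\leq\dim\soc M$ by (\ref{type}). Let $M'$ be the image of $R'$ in $M$. It has $H^r$ generators, so $\dim\soc M'\leq\kappa n^{1-1/r}$ by Lemma \ref{socle}(ii). The quotient $M/M'$ is killed by $\varphi(0,x_1,\ldots,x_r)$, hence has $O(1)$ generators over $\kk[x_1,\ldots,x_{r-1}]$. The same lemma bounds its socle by $O(n^{1-1/(r-1)})$. We conclude since $\dim\soc M\leq\dim\soc M'+\dim\soc(M/M')$.

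(ii) The upper bound is (i). Let $\Delta_m$ be a general set of $h^0((m+1)H)$ points. It is separated by $(m+j)H$ for all $j\geq1$, and $L(jH)=0$ for $j<0$. So every nonzero block for $mH$ has degree $0$ and dimension $1$. Hence
$$
\bar\nu(\Delta_m,mH)\geq h^0((m+1)H)-h^0(mH)=\frac{H^r\,m^{r-1}}{(r-1)!}+O(m^{r-2}).
$$
Lemma \ref{pad} gives $\nu_X(n)\geq\kappa n^{1-1/r}-O(n^{1-2/r})$, and $1-2/r\leq1-1/(r-1)$.
\end{proof}

\subsection{A dichotomy on surfaces}

\begin{thm}\label{dicho}
Let $X$ be a surface. Let $\Sigma$ be a monoid generated by finitely many effective divisors and containing an ample one. The following conditions are equivalent:
\begin{enumerate}[(a)]
\item for every $D\in\Sigma$, the positive part $D^+$ is semiample;
\item $R(\Sigma)$ is finitely generated;
\item $\nu_\Sigma(n)=\Theta(\sqrt n)$.
\end{enumerate}
If they fail, then $\nu_\Sigma(n)=\Theta(n)$.
\end{thm}

\begin{proof}
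We work over $\kk$. Theorem \ref{order} gives (b) $\Rightarrow$ (c). We recall the classical proof of (a) $\Rightarrow$ (b), and then show that $\nu_\Sigma(n)=\Theta(n)$ when (a) fails.

\medbreak
\noindent\textbf{Step 0. Proof of (a) $\Rightarrow$ (b).}
Let $\mathcal E$ be the finite set of components of the generators of $\Sigma$. Let $\mathcal N\subseteq\mathcal E$ have a negative definite intersection matrix. There is a unique linear map $D\mapsto N(D)$, with values supported on $\mathcal N$, such that $D-N(D)$ is orthogonal to $\mathcal N$. The conditions $0\leq N(D)\leq D$ and $(D-N(D)).\Gamma\geq0$ for $\Gamma\in\mathcal E$ define a rational polyhedral subcone $\tau$ of the cone spanned by $\Sigma$, on which $D^-=N(D)$. By (F5), these finitely many cones cover $\Sigma$.

Choose $D_1,\ldots,D_s\in\Sigma$ spanning $\tau$ such that the $D_i^+$ are integral. The spaces $L(\sum a_iD_i)=L(\sum a_iD_i^+)$ span a finitely generated ring by (F4). The domain $R(\Sigma\cap\tau)$ is integral over this ring and lies in a finitely generated field. By finiteness of integral closure it is finitely generated, and hence so is $R(\Sigma)$.

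\medbreak
\noindent\textbf{Step 1. Mobile divisors.}
Let $D\in\Sigma$ be such that $D^+$ is not semiample. Passing to a multiple, we assume that $D^+$ is integral. By (F6), $(D^+)^2=0$ and $D^+\not\equiv0$. Call $A$ \emph{mobile} if $h^0(A)\geq2$ and $|A|$ has no fixed component. A mobile divisor is nef and satisfies
\begin{equation}\label{mobile}
A.D^+\geq1.
\end{equation}
Otherwise, by the Hodge index theorem, $A$ would be numerically a positive multiple of $D^+$. Then $A^2=0$, so $|A|$ would have no base point, and $D^+$ would be semiample by (F6).

\medbreak
\noindent\textbf{Step 2. The divisors $G_m$.}
Let $H\in\Sigma$ be ample and $g$ be as in Lemma \ref{family}. By (F2) and (F3), there is a multiple $B$ of $H$, as divisible as we wish, such that:
\begin{itemize}
\item for any nef $M$, the divisor $B+M$ has no higher cohomology and separates $1$--jets at any $2g$ points;
\item $B-K_X/2$, $\ B/2-B_0-\sum N_i$ and $B/2-B_0-\sum N_i-K_X$ are ample.
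\end{itemize}
Set $G_m:=B+mD\in\Sigma$ and $G_m':=B+mD^+$. By Riemann--Roch, $h^0(G_m')=h^0(B)+\beta m$ with $\beta:=D^+.(B-K_X/2)\geq0$. We claim that
\begin{equation}\label{h0}
h^0(G_m)=h^0(G_m')+O(1).
\end{equation}
Let $F$ be the $\Q$--divisor supported on $D^-$ such that $B+F$ is orthogonal to the components of $D^-$. It is effective by negative definiteness, and integral if $B$ is divisible enough. For large $m$, we have $G_m^+=G_m'+F$, so $h^0(G_m)=h^0(G_m'+F)$. Add the components of $F$ to $G_m'$ one at a time. At each step, $h^0$ grows by at most the number of sections of a line bundle on that component. Its degree does not depend on $m$, because $D^+$ is orthogonal to the component. This proves (\ref{h0}).

\medbreak
\noindent\textbf{Step 3. The set $\Delta$.}
Given a large $n$, take the least $m$ with $h^0(G_m')+m\geq n+g$. By (\ref{h0}),
\begin{equation}\label{codim}
n-h^0(G_m)=m+O(1)=\frac{n}{\beta+1}+O(1).
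\end{equation}
We claim that, for a general $\Delta$ of $n$ points, all blocks for $G_m$ of mobile degree $A$ are zero. We take $\Delta$ outside $D^-$, so that adding $mD^-=G_m-G_m'$ to a divisor preserves the property of separating $\Delta$. Fix a positive integer $\gamma\geq2(n-\chi(\mathcal O_X))$.

The mobile divisors with $A.B<\gamma$ lie in finitely many numerical classes. For any $A$ in one of these classes, Riemann--Roch and (\ref{mobile}) give
$$
h^0(G_m'+A)=h^0(G_m')+A.(B-K_X/2+mD^+)+A^2/2\geq h^0(G_m')+m\geq n+g.
$$
By Lemma \ref{family}, a general $\Delta$ is separated by all these $G_m'+A$, so $V(G_m+A)=0$.

If $A$ is mobile and $A.B\geq\gamma$, set $\lambda:=\gamma/(A.B)$ and $Q:=G_m'-B_0+[\lambda A]$. Only finitely many divisors $Q$ arise. By the choice of $B$, both $Q$ and $Q-K_X$ are numerically the sum of $B/2+\lambda A$ and an ample class. Hence $H^2(\L(Q))=0$ and
$$
h^0(Q)\geq\chi(\mathcal O_X)+(B/2+\lambda A)^2/2\geq\chi(\mathcal O_X)+\gamma/2\geq n.
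$$
So a general $\Delta$ is separated by all the $Q$, and Lemma \ref{round} finishes the proof of the claim.

\medbreak
\noindent\textbf{Step 4. Conclusion.}
Let $\rho\,C(A)$ be a block for $G_m$ with $h^0(A)\geq2$. Removing the fixed part, write $L(A)=fL(A')$ with $A'$ mobile and $f\in L(A-A')$. Then $\rho\,C(A)=(\rho f)\,C(A')$ is a block of degree $A'$, hence zero. So all blocks for $G_m$ have dimension at most $1$, and
$$
\nu(\Delta,G_m)=\dim V(G_m)\geq n-h^0(G_m).
$$
By (\ref{codim}) and the trivial bound $\nu_\Sigma(n)\leq n$, we get $\nu_\Sigma(n)=\Theta(n)$.
\end{proof}

\section{Examples}\label{secex}

\subsection{Projective spaces}
Theorem \ref{sharp}(i) applies to $\P^r$ without error term. For instance, the dual of any functional code of length $n$ on $\P^2$ is a sum of at most $\sqrt{2n}$ differential codes. For some lengths we get the exact value:
$$
\nu_{\P^r}(n)=\binom{m+r-1}{r-1}\qquad\textrm{for}\quad n=\binom{m+r}{r}.
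$$
The lower bound is given by $G=(m-1)H$ and a general $\Delta$, as in Theorem \ref{sharp}(ii). For the upper bound, apply (\ref{ineq1}) and (\ref{ineq2}), with $g=1$ and $u=r$, to the module $M$ in the proof of Theorem \ref{sharp}(i). If the mean of the $|a|$ is at least $m$, then (\ref{ineq1}) bounds their number by $rn/(m+r)=\binom{m+r-1}{r-1}$. Otherwise (\ref{ineq2}) gives the same bound, since $x\mapsto\binom{x+r-1}{r-1}^{-1}$ is convex and decreasing for $x\geq0$.

\subsection{Complete intersections and other Mori dream spaces}
On a smooth complete intersection of degree $d$ with hyperplane section $H$, we have $\nu(\Delta,mH)\leq r(d/r!)^{1/r}n^{1-1/r}$. For the quadric and cubic surfaces of \cite{cou} \S 7, this reads $2\sqrt n$ and $\sqrt{6n}$. For $r\geq3$, the Picard group is $\Z H$ by the Grothendieck--Lefschetz theorem, so the bound covers all divisors and is asymptotically exact. Theorem \ref{sharp}(ii) also applies to Grassmannians. Corollary \ref{mds} gives the order of $\nu_X(n)$ for smooth projective toric varieties, flag varieties and del Pezzo surfaces.

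\subsection{Totaro's surface}
For every prime $p$, Totaro (\cite{totaro} Theorem 6.1 and its proof) constructs a blow-up $S$ of $\P^1\times\P^1$ at $12$ points over $\overline{\F}_p$, with a smooth curve $Y$ of genus $2$ such that $Y^2=0$ and no multiple of $Y$ moves. Thus $Y=Y^+$ is not semiample. Over a finite field of definition, let $\Sigma$ be generated by $Y$ and an effective ample divisor. Theorem \ref{dicho} gives
$$
\nu_\Sigma(n)=\Theta(n),\qquad\textrm{hence}\qquad\nu_S(n)=\Theta(n).
$$
In the dual codes built in its proof, no differential code contains two independent words, so the word-by-word realisation of \cite{cou} cannot be improved on $S$. Linear growth also occurs in every dimension. On $S\times\P^{r-2}$, take $\Delta$ inside $S\times\{\mathrm{pt}\}$ and $G$ pulled back from $S$. By the K\"unneth formula, the blocks are the same as on $S$.

\subsection{Comment and open questions}
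The duality known for curves thus holds in every dimension on a suitable birational model, while on a fixed model its failure is controlled by finite generation. We do not know whether finite generation of $R(\Sigma)$ remains necessary for the order $n^{1-1/r}$ when $r\geq3$ and the generators of $\Sigma$ are effective. Nor do we determine $\nu_X(n)$ for every surface whose effective classes do not form a finitely generated monoid, or the optimal constant when the Picard number exceeds $1$.

\begin{thebibliography}{99}

\bibitem{adhl} I.~Arzhantsev, U.~Derenthal, J.~Hausen and A.~Laface. \emph{Cox rings}. Cambridge University Press, 2015.

\bibitem{barraud} A.~Barraud. Dual of algebraic geometry codes from Hirzebruch surfaces. arXiv:2509.07761.

\bibitem{oim} A.~Couvreur. Sums of residues on algebraic surfaces and application to coding theory. \emph{J. Pure Appl. Algebra}, 213, 2009. arXiv:0810.4112.

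\bibitem{cou} A.~Couvreur. Differential approach for the study of duals of algebraic-geometric codes on surfaces. \emph{J. Th\'eor. Nombres Bordeaux}, 23, 2011. arXiv:0905.2341.

\bibitem{dgo} E.~D. Davis, A.~V. Geramita and F.~Orecchia. Gorenstein algebras and the Cayley--Bacharach theorem. \emph{Proc. Amer. Math. Soc.}, 93, 1985.

\bibitem{elmnp} L.~Ein, R.~Lazarsfeld, M.~Musta\c{t}\u{a}, M.~Nakamaye and M.~Popa. Asymptotic invariants of base loci. \emph{Ann. Inst. Fourier}, 56, 2006.

\bibitem{eis} D.~Eisenbud. \emph{Commutative algebra with a view toward algebraic geometry}. Springer, 1995.

\bibitem{flanders} H.~Flanders. On spaces of linear transformations with bounded rank. \emph{J. London Math. Soc.}, 37, 1962.

\bibitem{fujita} T.~Fujita. Vanishing theorems for semipositive line bundles. In \emph{Algebraic geometry (Tokyo/Kyoto, 1982)}, Lecture Notes in Math. 1016. Springer, 1983.

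\bibitem{gms} D.~Grant, J.~D. Massman, III and S.~Srimathy. Differential codes on higher dimensional varieties via Grothendieck's residue symbol. arXiv:2009.09311.

\bibitem{gh} P.~Griffiths and J.~Harris. Residues and zero-cycles on algebraic varieties. \emph{Ann. of Math.}, 108, 1978.

\bibitem{hukeel} Y.~Hu and S.~Keel. Mori dream spaces and GIT. \emph{Michigan Math. J.}, 48, 2000.

\bibitem{keel} S.~Keel. Basepoint freeness for nef and big line bundles in positive characteristic. \emph{Ann. of Math.}, 149, 1999.

\bibitem{lipman} J.~Lipman. Dualizing sheaves, differentials and residues on algebraic varieties. \emph{Ast\'erisque}, 117, 1984.

\bibitem{mustata} M.~Musta\c{t}\u{a}. The non-nef locus in positive characteristic. In \emph{A celebration of algebraic geometry}, Clay Math. Proc. 18, 2013. arXiv:1109.3825.

\bibitem{poonen} B.~Poonen. Bertini theorems over finite fields. \emph{Ann. of Math.}, 160, 2004.

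\bibitem{totaro} B.~Totaro. Moving codimension-one subvarieties over finite fields. \emph{Amer. J. Math.}, 131, 2009. arXiv:0712.2049.

\bibitem{valla} G.~Valla. On the Betti numbers of perfect ideals. \emph{Compositio Math.}, 91, 1994.

\bibitem{zariski} O.~Zariski. The theorem of Riemann--Roch for high multiples of an effective divisor on an algebraic surface. \emph{Ann. of Math.}, 76, 1962.

\end{thebibliography}

\end{document}
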